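\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fexample}[ftheorem]{Example}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\tE}{\widetilde E}
\newcommand{\gch}{\mathsf{gch}\,}
\newcommand{\gdim}{\mathsf{gdim}\,}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Ind}{\mathrm{Ind}\,}

\title{PBW bases and idempotent ideals of KLR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

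\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's theorem that, in type $\mathsf{ADE}$, every PBW
basis and its dual lift to $\mathrm{Ext}$-orthogonal families of modules over the
KLR algebras. The proof includes the positivity of the canonical basis in every
PBW basis and the finiteness of the global dimension. We filter the KLR algebra
by ideals generated by explicit idempotents, and show that the layers are induced
modules by inverting a resultant. No reflection functors, minimal pairs or
case-by-case computations are needed.
\end{abstract}

\section*{Introduction}

The positive half $U$ of a quantum group of type $\mathsf{ADE}$ has one canonical
basis, and one PBW basis for each reduced expression $\mathbf i$ of the longest
element of the Weyl group \cite{Lu}. By the work of Khovanov-Lauda, Rouquier and
Varagnolo-Vasserot \cite{KL,R,VV}, the canonical basis records the indecomposable
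projective modules of the KLR algebras. Kato \cite{Kato} found the modules which
correspond to the PBW bases and determined their homological properties. The
purpose of this paper is to derive his results directly from the basic structure
of the KLR algebras.

To state them, fix an arbitrary $\mathbf i$ and an element $\beta$ of the positive
cone of the root lattice. The PBW basis $\{X^{\bc}\}$ and the canonical basis
$\{G(\bc)\}$ of $U_\beta$ are indexed by a totally ordered set $\Lambda_\beta$ of
Lusztig data (\S 1). Let $R_\beta$ be the KLR algebra over $\mathbb C$. Its graded
modules $M$ have characters $\gch M$ in $\mathbb Q(\!(t)\!)\otimes U_\beta$ (\S 2).
For each $\bc\in\Lambda_\beta$ there is a self-dual simple module $L_{\bc}$ whose
projective cover $P_{\bc}$ has character $G(\bc)$.

\begin{ftheorem}[Kashiwara's problem $=$ Theorem \ref{gldim}]\label{A}
The global dimension of $R_\beta$ is finite.
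\end{ftheorem}

Following \cite{Kato}, let $\tE_{\bc}$ be the largest quotient of $P_{\bc}$ in which
no shift of any $L_{\bd}$ with $\bd<\bc$ occurs. Let $E_{\bc}$ be the quotient of
$\tE_{\bc}$ by the images of all maps $P_{\bc}\to\tE_{\bc}$ of positive degree.

\begin{ftheorem}[Orthogonality relation $=$ Lemma \ref{basic}, Theorem \ref{orth}
and Corollary \ref{char}]\label{B}
Let $\bc,\bd\in\Lambda_\beta$.
\begin{enumerate}
\item If $\bc<\bd$, then
$\ext^\bullet(E_{\bc},E_{\bd})=0=\ext^\bullet(\tE_{\bc},\tE_{\bd})$.
\item The space $\ext^i(\tE_{\bc},E_{\bd}^*)$ is $\mathbb C$ if $\bc=\bd$ and $i=0$,
and is zero otherwise. In particular, the graded Euler-Poincar\'e pairing of
$\tE_{\bc}$ with $E_{\bd}^*$ is $\delta_{\bc,\bd}$.
\item The module $\tE_{\bc}$ has a separated decreasing filtration whose
subquotients are shifts of $E_{\bc}$. We have
$\ext^\bullet(\tE_{\bc},E_{\bc})=\hom(\tE_{\bc},E_{\bc})=\mathbb C$.
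\item We have $[E_{\bc}:L_{\bc}]=1$, and
$[E_{\bc}:L_{\bd}]=0=[\tE_{\bc}:L_{\bd}]$ for $\bd<\bc$.
\end{enumerate}
\end{ftheorem}

\begin{ftheorem}[Lusztig's conjecture $=$ Theorem \ref{pos}]\label{C}
We have $\gch\tE_{\bc}=X^{\bc}$, and $\{\gch E_{\bc}\}$ is the dual basis. The
module $P_{\bb}$ has a finite filtration by shifts of the $\tE_{\bc}$, with graded
multiplicities
$$[P_{\bb}:\tE_{\bc}]=[E_{\bc}:L_{\bb}]\in\mathbb N[t].$$
Hence $G(\bb)$ is an $\mathbb N[t]$-linear combination of the $X^{\bc}$.
\end{ftheorem}

Here is the idea. Each $\bc$ gives a parabolic subalgebra of $R_\beta$, with unit
$e=e_{\bc}$. Put $A=R_\beta/(e_{\bd}:\bd<\bc)$. A comparison of characters shows
that $Ae$ is induced from the parabolic subalgebra. The main point is then that
the multiplication map $Ae\otimes_{eAe}eA\to A$ is injective. Its kernel is killed
by $e$, while the intertwiners move every nonzero vector of $Ae$ to a nonzero
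vector of $eAe$ once a certain resultant is inverted. This resultant is not a zero
divisor, because the polynomial generators in one factor of the parabolic
subalgebra can be translated independently of the others. The orthogonality
relation follows formally, and the same translation gives Theorem \ref{A}.

\begin{fexample}[$\mathfrak{sl}_3$]
Take $\mathbf i=(1,2,1)$ and $\beta=\alpha_1+\alpha_2$. Then $\Lambda_\beta$ consists
of $\bc=(1,0,1)$ and $\bd=(0,1,0)$, with $\bc<\bd$. We have $e_{\bc}=e(1,2)$ and
$e_{\bc}R_\beta e_{\bc}=\mathbb C[\kappa_1,\kappa_2]$. The resultant is
$\kappa_1-\kappa_2=\pm\tau_1^2$. As it is not a zero divisor, right multiplication
by $\tau_1$ gives an exact sequence
$$0\to R_\beta e(1,2)\langle1\rangle\to R_\beta e(2,1)\to\tE_{\bd}\to0,$$
which lifts the identity $G(\bd)=X^{\bd}+tX^{\bc}$.
\end{fexample}

Sections 1 and 2 state the results that we quote, and contain one lemma on PBW
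monomials. Section 3 describes the chain of idempotent ideals. Section 4 deduces
Theorems \ref{A}--\ref{C}. The theorem of Varagnolo-Vasserot is the only quoted
result whose proof is geometric. It is already needed to formulate Theorem \ref{C},
and we invoke it once, to fix a labelling and a scalar in Theorem \ref{pos}.

Several proofs are known. Kato's uses purity and geometric reflection functors.
McNamara \cite{M1} and Brundan-Kleshchev-McNamara \cite{BKM} control the
self-extensions of cuspidal modules through minimal pairs and some case-by-case
computations. They then construct root modules as inverse limits, and divided
powers by means of a nil-Hecke action. Murata \cite{Mu} has a uniform proof, based
on determinantial modules, their affinizations and cyclotomic categorification.
The papers \cite{M1,BKM,Mu} also treat other Cartan types and ground fields,
whereas we stay in Kato's setting. The positivity statement alone has a short
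proof inside the quantum group, given in the appendix of \cite{O} following a
suggestion of Kimura.

Our argument owes the following to earlier work. The algebras $A_{n\one_k}$ of \S 3
are the semicuspidal algebras of \cite{M3,KM} (see also \cite{TW}), and the
classification in Corollary \ref{simples} is due to \cite{Kato,M1}. A chain of
idempotent ideals of $R_\beta$ is studied in \cite{KLo}, and the passage from such
a chain to $\mathrm{Ext}$-orthogonality belongs to the theory of stratified
algebras \cite{CPS}. Intertwiners and translations are the ingredients of the
R-matrices of Kang-Kashiwara-Kim \cite{KKK}. The closest precedent for Proposition
\ref{key} is the injectivity of renormalized R-matrices, which is central in
\cite{Mu}; the proposition is also analogous to the Atiyah-Bott lemma on Euler
classes \cite{AB}. Our contribution is to apply this kind of injectivity to the
semicuspidal algebras themselves, before their structure is known. This removes
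the need to construct root modules and to compute their extensions.

\begin{flushleft}{\small\bf Convention}\end{flushleft}

Algebras are over $\mathbb C$. Modules are graded and finitely generated unless we
say otherwise. The shift $\langle k\rangle$ raises degrees by $k$, and
$\gdim V=\sum_k(\dim V_k)t^k$. The spaces $\hom$, $\mathrm{end}$ and $\ext^i$ include
maps of all degrees, and $\ext^\bullet=\bigoplus_i\ext^i$. For a simple module $L$
with projective cover $P$, we put $[M:L]=\gdim\hom(P,M)$. Global dimension is meant
in the graded sense; the ungraded one exceeds it by at most one
\cite[II.8.2]{NV}.

\section{Recollection on PBW bases}

Let $\{\alpha_i\}_{i\in I}$ be the simple roots, and put
$Q^+=\sum_i\mathbb N\alpha_i$. The $\mathbb Q(t)$-algebra
$U=\bigoplus_{\beta\in Q^+}U_\beta$ has generators $\theta_i$ and carries Lusztig's
symmetric form, with $(\theta_i,\theta_j)=\delta_{ij}/(1-t^2)$. Our $t$ is the
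$v^{-1}$ of \cite{QG}, and $T_i$ is the automorphism $T'_{i,-1}$ defined there. For
a word $\bm=(m_1,\ldots,m_n)$ in $I$, we put
$\theta_{\bm}=\theta_{m_1}\cdots\theta_{m_n}$ and call $\sum_a\alpha_{m_a}$ its weight.

Fix a reduced expression $\mathbf i=(i_1,\ldots,i_\ell)$ of the longest element. The
positive roots and the root vectors are
$$\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad
X_k=T_{i_1}\cdots T_{i_{k-1}}(\theta_{i_k})\qquad(1\le k\le\ell).$$
Let $\Lambda_\beta$ be the set of $\bc\in\mathbb N^\ell$ with
$\sum_kc_k\gamma_k=\beta$. Using divided powers, put
$X^{\bc}=X_1^{(c_1)}\cdots X_\ell^{(c_\ell)}$. As in \cite{Kato}, $\bd<\bc$ means that
$d_k>c_k$ at the first index $k$ where $\bd$ and $\bc$ differ. Let
$U_{<\bc}\subset U_\beta$ be the span of the $X^{\bd}$ with $\bd<\bc$. We denote the
$k$-th unit vector of $\mathbb N^\ell$ by $\one_k$.

\begin{theorem}[Lusztig, Levendorskii-Soibelman]\label{PBW}\
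\begin{enumerate}
\item {\rm\cite[1.4.4, 38.2.3, 40.2.2]{QG}} The $X^{\bc}$ $(\bc\in\Lambda_\beta)$ form
an orthogonal basis of $U_\beta$, and
$$(X^{\bc},X^{\bc})=\prod_{k=1}^\ell\prod_{s=1}^{c_k}\frac1{1-t^{2s}}.$$
\item {\rm\cite[5.5.2]{LS}} For $j<k$, the product $X_kX_j$ is a linear combination
of $X_jX_k$ and of monomials in $X_{j+1},\ldots,X_{k-1}$.
\item {\rm\cite[\S\S2--3]{Lu}} The canonical basis of $U_\beta$ can be indexed as
$\{G(\bc)\}_{\bc\in\Lambda_\beta}$ so that it spans the same $\mathbb Z[t]$-module
$\mathcal L$ as $\{X^{\bc}\}$, and $G(\bc)\equiv X^{\bc}$ modulo $t\mathcal L$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{straight}
The largest element of $\Lambda_{n\gamma_k}$ is $n\one_k$. For $\bc\in\Lambda_\beta$ and
$x_k\in U_{c_k\gamma_k}$ $(1\le k\le\ell)$, we have
$$x_1\cdots x_\ell\in a_1\cdots a_\ell X^{\bc}+U_{<\bc},$$
where $a_k$ is the coefficient of $X_k^{(c_k)}$ in the PBW expansion of $x_k$.
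\end{lemma}

\begin{proof}
Suppose that $\bd\in\Lambda_{n\gamma_k}$ has $d_j=0$ for all $j<k$. Then
$(n-d_k)\gamma_k=\sum_{j>k}d_j\gamma_j$, so $n\ge d_k$. The element
$s_{i_k}\cdots s_{i_1}$ makes $\gamma_k$ negative and keeps $\gamma_j$ positive for
$j>k$. Hence both sides vanish, and $\bd=n\one_k$. So for every other $\bd$, the
monomial $X^{\bd}$ begins with some $X_j$ with $j<k$. This gives the first assertion.

Order the finitely many products $X_{k_1}\cdots X_{k_r}$ of weight $\beta$
lexicographically by their sequences $(k_1,\ldots,k_r)$. On weakly increasing
sequences, this is the order of $\Lambda_\beta$. Theorem \ref{PBW} 2) rewrites any
other product in terms of smaller ones. By induction, each product is a
combination of PBW monomials which do not exceed it.

Now expand each $x_k$ in the PBW basis and multiply out. Consider a term other
than $a_1\cdots a_\ell X^{\bc}$, and let $k$ be the first index at which its factor is
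not a multiple of $X_k^{(c_k)}$. Its sequence agrees with that of $X^{\bc}$ in the
first $c_1+\cdots+c_{k-1}$ places, and then has $j<k$ in place of $k$. So this term
lies in $U_{<\bc}$.
\end{proof}

\section{The KLR algebras}

Choose signs $\epsilon_{ij}=-\epsilon_{ji}$ for the adjacent vertices
$i\leftrightarrow j$ of the Dynkin diagram. Let $\beta\in Q^+$ have height $n$. The
symmetric group $\mathfrak S_n=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$ permutes the
words of weight $\beta$; we write $l(w)$ for the length of $w\in\mathfrak S_n$.

\begin{definition}[\cite{KL,R}]\label{KLR}
The algebra $R=R_\beta$ has generators $e(\bm)$ ($\bm$ of weight $\beta$),
$\kappa_1,\ldots,\kappa_n$ and $\tau_1,\ldots,\tau_{n-1}$. The $e(\bm)$ are orthogonal
idempotents with sum $1$, and together with the $\kappa_a$ they generate a
commutative subalgebra $S$. The other relations are
$\tau_ae(\bm)=e(\sigma_a\bm)\tau_a$, $\tau_a\tau_b=\tau_b\tau_a$ for $|a-b|>1$, and, with
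$i=m_a$ and $j=m_{a+1}$,
\begin{align*}
(\tau_a\kappa_b-\kappa_{\sigma_a(b)}\tau_a)e(\bm)
&=\delta_{ij}(\delta_{b,a+1}-\delta_{b,a})e(\bm),\\
\tau_a^2e(\bm)&=\begin{cases}0&(i=j)\\
\epsilon_{ij}(\kappa_a-\kappa_{a+1})e(\bm)&(i\leftrightarrow j)\\
e(\bm)&(\text{otherwise}),\end{cases}\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\bm)
&=\begin{cases}\epsilon_{ij}e(\bm)&(m_{a+2}=i\leftrightarrow j)\\
0&(\text{otherwise}).\end{cases}
\end{align*}
The degrees of $e(\bm)$, $\kappa_a$ and $\tau_ae(\bm)$ are $0$, $2$ and
$-(\alpha_i,\alpha_j)$, respectively.
\end{definition}

The relations are unchanged if one central variable $z$ is added to all the
$\kappa_a$. We call this automorphism of $R[z]$ the \emph{translation} by $z$
(cf.\ \cite[\S1.3.2]{KKK}).

The anti-involution $\psi$ fixing the generators makes the graded dual $M^*$ of a
module into a module, which need not be finitely generated. We have
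\begin{equation}\label{dual}
\ext^i(M,N^*)\cong\ext^i(N,M^*),
\end{equation}
since both sides are dual to $\mathrm{Tor}^R_i(N^\psi,M)$.

If $\beta=\beta_1+\cdots+\beta_\ell$, concatenation embeds
$R'=R_{\beta_1}\boxtimes\cdots\boxtimes R_{\beta_\ell}$ in $R$. Let $e$ be the unit of
$R'$. We put $\Ind M=Re\otimes_{R'}M$ and
$M_1\star\cdots\star M_\ell=\Ind(M_1\boxtimes\cdots\boxtimes M_\ell)$. For each
$w\in\mathfrak S_n$, let $\tau_w$ be the product of the $\tau_a$ along a chosen reduced
expression.

\begin{theorem}[Khovanov-Lauda {\cite[\S\S2--3]{KL}}, Rouquier \cite{R}]\label{KL}\
\begin{enumerate}
\item We have $R=\bigoplus_{w,\bm}\tau_w\mathbb C[\kappa_1,\ldots,\kappa_n]e(\bm)$, with
each summand free of rank one over the polynomial ring. The symmetric polynomials
in the $\kappa_a$ are central. In particular, $R$ is Noetherian.
\item Each module $M$ has a unique character
$\gch M\in\mathbb Q(\!(t)\!)\otimes U_\beta$ such that
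$(\theta_{\bm},\gch M)=\gdim e(\bm)M$ for all $\bm$. We have
$\gch(M\star N)=\gch M\cdot\gch N$.
\item Each simple module is finite-dimensional and has a unique self-dual shift.
The characters of the self-dual simple modules $L$ and those of their projective
covers $P$ are dual bases of $U_\beta$. Thus $[M:L]=(\gch P,\gch M)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Varagnolo-Vasserot \cite{VV}]\label{VV}
The characters of the projective covers of the self-dual simple modules form the
canonical basis of $U_\beta$.
\end{theorem}

The heights of $\beta_1,\ldots,\beta_\ell$ divide $\{1,\ldots,n\}$ into consecutive
\emph{blocks}. Let $\mathfrak S'\subset\mathfrak S_n$ be the subgroup preserving each
block, and let $\mathcal W$ be the set of shortest representatives of
$\mathfrak S_n/\mathfrak S'$. An inversion of $w\in\mathcal W$ always joins two
different blocks. Theorem \ref{KL} 1) gives $Re=\bigoplus_{w\in\mathcal W}\tau_wR'$.
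Hence $\Ind$ is exact, and for arbitrary graded modules we have
\begin{equation}\label{ind}
\Ind M=\bigoplus_{w\in\mathcal W}\tau_w\otimes M,\qquad
\ext^i_R(\Ind M,N)\cong\ext^i_{R'}(M,eN).
\end{equation}

The \emph{intertwiners} $\varphi_a\in R$ are defined by
$\varphi_ae(\bm)=(\tau_a(\kappa_a-\kappa_{a+1})+1)e(\bm)$ if $m_a=m_{a+1}$, and
$\varphi_ae(\bm)=\tau_ae(\bm)$ otherwise. By a \emph{$w$-product} we mean, up to sign,
a product of the $\kappa_a-\kappa_b$ over some of the inversions $(a,b)$ of $w$.

\begin{lemma}[{cf.\ \cite[Lemma 1.3.1]{KKK}}]\label{int}
The $\varphi_a$ satisfy the braid relations, and so define elements $\varphi_w$ for
$w\in\mathfrak S_n$. We have $\varphi_w\kappa_a=\kappa_{w(a)}\varphi_w$ and
$\varphi_we(\bm)=e(w\bm)\varphi_w$. Moreover:
\begin{enumerate}
\item $\varphi_{w^{-1}}\varphi_we(\bm)=g\,e(\bm)$ for a $w$-product $g$;
\item $\varphi_u\varphi_w\in\varphi_{uw}S$;
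\item $\varphi_we(\bm)\in\tau_wg'e(\bm)+\sum_{l(u)<l(w)}\tau_uS$ for a $w$-product $g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything up to 1) is in the cited lemma, and is checked in the polynomial
representation. Assertion 2) follows since $\varphi_a^2\in S$. For 3), expand
$\varphi_w$ along the reduced expression defining $\tau_w$ and move the polynomials
to the right. Each correction term has fewer $\tau$'s.
\end{proof}

\section{A chain of idempotent ideals}

Fix $\beta$ and write $R=R_\beta$. A word has \emph{type} $\bc\in\Lambda_\beta$ if it is
a concatenation $\bm^1\cdots\bm^\ell$ in which $\bm^k$ has weight $c_k\gamma_k$. A word
may have several types. The sum $e_{\bc}$ of the $e(\bm)$ of type $\bc$ is the unit
of the subalgebra
$R_{\bc}=R_{c_1\gamma_1}\boxtimes\cdots\boxtimes R_{c_\ell\gamma_\ell}$. We define
$$J_{\bc}=\sum_{\bd<\bc}Re_{\bd}R,\qquad J^+_{\bc}=J_{\bc}+Re_{\bc}R,\qquad
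A_{\bc}=R/J_{\bc}.$$
Applying this definition to the weights $c_k\gamma_k$, we obtain a quotient
$$C_{\bc}=A_{c_1\one_1}\boxtimes\cdots\boxtimes A_{c_\ell\one_\ell}$$
of $R_{\bc}$. The kernel of $R_{\bc}\to C_{\bc}$ is generated by the idempotents
$e(\bm^1\cdots\bm^\ell)$ in which some $\bm^k$ has a type smaller than $c_k\one_k$. The
anti-involution $\psi$ descends to $A_{\bc}$ and to $C_{\bc}$. When $\bc$ is fixed, we
write $e,A,C$ for $e_{\bc},A_{\bc},C_{\bc}$, and $\Ind$ is induction from $R_{\bc}$.

\begin{lemma}\label{perp}
An $R$-module $M$ is an $A_{\bc}$-module if and only if $(U_{<\bc},\gch M)=0$. In
particular, the character of an $A_{n\one_k}$-module is a multiple of $X_k^{(n)}$.
No nonzero module is killed by all the $e_{\bd}$.
\end{lemma}

\begin{proof}
Each $X^{\bd}$ is a combination of the $\theta_{\bm}$ of type $\bd$. These lie in
$\mathbb Q(t)X^{\bd}+U_{<\bd}$ by Lemma \ref{straight}. So the $\theta_{\bm}$ having a
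type smaller than $\bc$ span $U_{<\bc}$, and those having some type span $U_\beta$.
Now use $(\theta_{\bm},\gch M)=\gdim e(\bm)M$ and the orthogonality of the PBW basis.
\end{proof}

\begin{proposition}\label{corner}
We have $e\,\Ind C=1\otimes C$, and $e\mapsto1\otimes1$ defines an isomorphism
$Ae\cong\Ind C$. In particular, $eAe=C$.
\end{proposition}

\begin{proof}
Write $\gch A_{c_k\one_k}=\lambda_kX_k^{(c_k)}$. Then
$\gch\Ind C=\lambda_1\cdots\lambda_\ell X^{\bc}$, so $\Ind C$ is an $A$-module by Lemma
\ref{perp}. Let $\bm=\bm^1\cdots\bm^\ell$ have type $\bc$, and let $a_k$ be the
coefficient of $X_k^{(c_k)}$ in $\theta_{\bm^k}$. Lemma \ref{straight} and Theorem
\ref{PBW} 1) give
$$\gdim e(\bm)\Ind C=\prod_ka_k\lambda_k\,(X_k^{(c_k)},X_k^{(c_k)})
=\prod_k\gdim e(\bm^k)A_{c_k\one_k}=\gdim e(\bm)C.$$
This proves the first assertion.

If some $\bm^k$ has a type smaller than $c_k\one_k$, then $a_k=0$ and
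$\theta_{\bm}\in U_{<\bc}$ by Lemma \ref{straight}. Lemma \ref{perp}, applied to the
module $A$, gives $e(\bm)A=0$. So $R_{\bc}\to eAe$ factors through $C$, and we obtain
a map $\Ind C\to Ae$. Since $\Ind C$ is an $A$-module, we also have a map
$Ae\to\Ind C$. The two maps exchange the generators $1\otimes1$ and $e$, so they are
mutually inverse.
\end{proof}

\begin{corollary}\label{simples}
The self-dual simple $R$-modules can be indexed as
$\{L_{\bc}\}_{\bc\in\Lambda_\beta}$ so that $\bc$ is the least element with
$e_{\bc}L_{\bc}\ne0$. Up to shift, $V_{\bc}:=e_{\bc}L_{\bc}$ is the only simple
$C_{\bc}$-module.
\end{corollary}

\begin{proof}
Characters of distinct self-dual simple modules are linearly independent. By Lemma
\ref{perp}, each $A_{n\one_k}$ therefore has at most one simple module up to shift,
and so does the tensor product $C_{\bc}$. For a self-dual simple module $L$, let
$\bc$ be least with $e_{\bc}L\ne0$. Then $L$ is a simple $A$-module not killed by $e$,
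so it is determined by the simple module $eL$ over $eAe=C$. Thus $L\mapsto\bc$ is
injective. It is bijective because there are $\dim U_\beta=\#\Lambda_\beta$ such
modules $L$.
\end{proof}

We use this labelling from now on. Theorem \ref{pos} will show that it agrees with
the one in the Introduction. Note that the $A_{\bc}$-modules are exactly the
$R$-modules with no composition factor $L_{\bd}$, $\bd<\bc$.

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
No nonzero submodule of $\Ind C$ is killed by $e$.
\end{proposition}

\begin{proof}
We use the blocks, the group $\mathfrak S'$ and the set $\mathcal W$ attached to
$R_{\bc}$ in \S 2. Let $D\in R_{\bc}$ be the product of the $\kappa_a-\kappa_b$ over all
pairs $a<b$ in different blocks. It is symmetric in the variables of each block,
hence central in $R_{\bc}$.

\begin{claim}
$D$ is not a zero divisor in $C$.
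\end{claim}

\begin{proof}
Let $a$ and $b$ lie in different blocks. Translate by $z$ in the tensor factor of
$R_{\bc}$ which contains $\kappa_a$. This fixes every $e(\bm)$, so it induces an
automorphism of $C[z]$. It sends $\kappa_a-\kappa_b$ to $z+\kappa_a-\kappa_b$. The
latter is monic in $z$, hence not a zero divisor. So $\kappa_a-\kappa_b$ is not a zero
divisor either.
\end{proof}

Thus $C$ embeds in $C'=C[D^{-1}]$, and $\Ind C$ embeds in $\Ind C'$ (which need not
be finitely generated). For $w\in\mathcal W$, every $w$-product is invertible in $C'$.
So Lemma \ref{int} 3), (\ref{ind}) and induction on the length give
\begin{equation}\label{span}
\Ind C'=\sum_{w\in\mathcal W}\varphi_w\otimes C'.
\end{equation}

\begin{claim}
If $w\notin\mathfrak S'$, then $e\varphi_w\otimes C'=0$.
\end{claim}

\begin{proof}
Since $\varphi_ye\in R_{\bc}$ for $y\in\mathfrak S'$, we may assume that
$1\ne w\in\mathcal W$. Let $\bm$ be a word of type $\bc$ with $e(\bm)\ne0$ in $C$. By
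(\ref{ind}), the vector $\tau_w\otimes e(\bm)$ lies in $e(w\bm)\Ind C$ but not in
$1\otimes C=e\,\Ind C$. So $w\bm$ does not have type $\bc$, and
$e\varphi_we(\bm)=e\,e(w\bm)\varphi_w=0$. Such $e(\bm)$ sum to $1$ in $C'$.
\end{proof}

Now let $v\in\Ind C$ satisfy $eRv=0$. By (\ref{span}), we can write
$v=\sum_{w\in\mathcal W}\varphi_w\otimes x_w$ with $x_w\in C'$. Fix $u\in\mathcal W$. For
$w\in\mathcal W$ other than $u$, we have $u^{-1}w\notin\mathfrak S'$. So Lemma
\ref{int} 2) and Claim 2 yield
$$0=e\varphi_{u^{-1}}v=e\varphi_{u^{-1}}\varphi_u\otimes x_u=1\otimes gx_u.$$
By Lemma \ref{int} 1), here $g=\sum_{\bm}g_{\bm}e(\bm)$ for certain $u$-products
$g_{\bm}$. So $g$ is invertible in $C'$, and $x_u=0$. As $u$ was arbitrary, $v=0$.
\end{proof}

\begin{theorem}[Stratification]\label{layer}
Let $P$ be a projective $R$-module, and put $\overline P=P/J_{\bc}P$. Then
$e\overline P$ is a projective $C$-module, and multiplication gives an isomorphism
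$$\Ind(e\overline P)\cong J_{\bc}^+P/J_{\bc}P.$$
\end{theorem}

\begin{proof}
By Proposition \ref{corner} and (\ref{ind}), $Ae$ is projective as a right
$C$-module. Applying $\psi$, we see that $eA$ is projective as a left $C$-module.
Hence so is $e\overline P$.

The multiplication map $\Ind(e\overline P)\to\overline P$ has image
$Re\overline P=J_{\bc}^+P/J_{\bc}P$. It is injective on
$e\,\Ind(e\overline P)=1\otimes e\overline P$, so its kernel is killed by $e$. Its
source is a direct summand of a finite direct sum of shifts of $\Ind C$. By
Proposition \ref{key}, the kernel projects to zero in each of these.
\end{proof}

\section{PBW modules and their orthogonality}

Let $P_{\bc}$ be the projective cover of $L_{\bc}$ over $R$, and let $Q_{\bc}$ be the
projective cover of $V_{\bc}$ over $C_{\bc}$. In this section we define
$$\tE_{\bc}=\Ind Q_{\bc},\qquad E_{\bc}=\Ind V_{\bc}.$$
Corollary \ref{char} will identify them with the modules of the Introduction. Up
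to shift, $Q_{\bc}$ and $V_{\bc}$ are the exterior tensor products of the
$Q_{c_k\one_k}$ and of the $V_{c_k\one_k}$, respectively. So $\gch\tE_{\bc}$ and
$\gch E_{\bc}$ are multiples of $X^{\bc}$ by Lemma \ref{perp}.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item We have $\tE_{\bc}\cong P_{\bc}/J_{\bc}P_{\bc}$.
\item The module $\tE_{\bc}$ has a separated decreasing filtration whose
subquotients are shifts of $E_{\bc}$.
\item We have $[E_{\bc}:L_{\bc}]=1$, and $[E_{\bc}:L_{\bd}]=0=[\tE_{\bc}:L_{\bd}]$ for
$\bd<\bc$.
\item The module $J_{\bc}P_{\bc}$ has a finite filtration by shifts of the $\tE_{\bd}$
with $\bd<\bc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{corner}, $\tE_{\bc}$ is a projective $A$-module. For $\bd\ge\bc$,
the space $\hom(\tE_{\bc},L_{\bd})=\hom(Q_{\bc},eL_{\bd})$ has graded dimension
$\delta_{\bc,\bd}$. So $\tE_{\bc}$ is the projective cover of $L_{\bc}$ over $A$, which
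is 1).

The module $Q_{\bc}$ has a separated decreasing filtration with simple subquotients,
and these are shifts of $V_{\bc}$. Inducing it gives 2), by (\ref{ind}).

Both $\tE_{\bc}$ and $E_{\bc}$ are $A$-modules, and $eE_{\bc}=V_{\bc}=eL_{\bc}$ by
Proposition \ref{corner}. This gives 3).

The submodules $J_{\bd}P_{\bc}$ $(\bd\le\bc)$ form a chain starting at zero. Every
projective $C_{\bd}$-module is a direct sum of shifts of $Q_{\bd}$. So 4) follows from
Theorem \ref{layer}.
\end{proof}

\begin{theorem}[Orthogonality relation]\label{orth}
Let $N$ be a graded $A_{\bd}$-module, not necessarily finitely generated, such as
$\tE_{\bd}$, $E_{\bd}$ or one of their duals.
\begin{enumerate}
\item If $\bc<\bd$, then $\ext^\bullet(\tE_{\bc},N)=0=\ext^\bullet(E_{\bc},N)$.
\item We have $\ext^\bullet(\tE_{\bd},N)=\hom(\tE_{\bd},N)=\hom(P_{\bd},N)$. In
particular, $\ext^\bullet(\tE_{\bd},E_{\bd})=\mathbb C$.
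\item For all $\bc$ and $\bd$, the space $\ext^i(\tE_{\bc},E_{\bd}^*)$ is $\mathbb C$ if
$\bc=\bd$ and $i=0$, and is zero otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion 1) follows from (\ref{ind}), since $e_{\bc}N=0$. With Lemma \ref{basic} 4),
it gives $\ext^\bullet(J_{\bd}P_{\bd},N)=0$. Then 2) follows from Lemma \ref{basic} 1)
and 3). Assertion 3) is a case of 1) when $\bc<\bd$, and of 2) when $\bc=\bd$. When
$\bc>\bd$, we have
$\ext^\bullet(\tE_{\bc},E_{\bd}^*)\cong\ext^\bullet(E_{\bd},\tE_{\bc}^*)=0$ by
(\ref{dual}) and 1).
\end{proof}

By Lemma \ref{basic} 1) and 4), each $P_{\bb}$ has a finite filtration by shifts of
the $\tE_{\bc}$. Let $[P_{\bb}:\tE_{\bc}]\in\mathbb N[t^{\pm1}]$ denote the graded
multiplicities.

\begin{theorem}[Lusztig's conjecture]\label{pos}
We have
$$\gch P_{\bc}=G(\bc),\qquad\gch\tE_{\bc}=X^{\bc},\qquad
\gch E_{\bc}=X^{\bc}/(X^{\bc},X^{\bc}).$$
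The coefficient of $X^{\bc}$ in $G(\bb)$ is
$[P_{\bb}:\tE_{\bc}]=[E_{\bc}:L_{\bb}]$, and it lies in $\mathbb N[t]$.
\end{theorem}

\begin{proof}
Apply $\hom(-,E_{\bc}^*)$ to the filtration of $P_{\bb}$. By Theorem \ref{orth} 3),
$[E_{\bc}^*:L_{\bb}]$ is obtained from $[P_{\bb}:\tE_{\bc}]$ by $t\mapsto t^{-1}$. As
$L_{\bb}$ is self-dual, this says that $[P_{\bb}:\tE_{\bc}]=[E_{\bc}:L_{\bb}]$.

Write $\gch\tE_{\bc}=u_{\bc}X^{\bc}$. Then
$$\gch P_{\bb}=u_{\bb}X^{\bb}+\sum_{\bc<\bb}[E_{\bc}:L_{\bb}]\,u_{\bc}X^{\bc}.$$
By Theorems \ref{VV} and \ref{PBW} 3), the matrix of this system is invertible over
$\mathbb Z[t]$, and is a permutation matrix modulo $t$. It is also triangular. So the
permutation is trivial, which means that $\gch P_{\bb}=G(\bb)$. Moreover, each
$u_{\bb}$ is a unit of $\mathbb Z[t]$ congruent to $1$, so $u_{\bb}=1$. The coefficients
$[E_{\bc}:L_{\bb}]$ thus lie in $\mathbb Z[t]\cap\mathbb N[t^{\pm1}]=\mathbb N[t]$.

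Finally, $\gch E_{\bc}$ is a multiple of $X^{\bc}$, and its pairing with
$G(\bc)\in X^{\bc}+U_{<\bc}$ is $[E_{\bc}:L_{\bc}]=1$. This determines it.
\end{proof}

As a consequence, we have
\begin{equation}\label{hilb}
[\tE_{\bc}:L_{\bc}]=(G(\bc),X^{\bc})
=\prod_{k=1}^\ell\prod_{s=1}^{c_k}\frac1{1-t^{2s}}.
\end{equation}

\begin{corollary}\label{char}
The modules $\tE_{\bc}$ and $E_{\bc}$ are those defined in the Introduction.
\end{corollary}

\begin{proof}
For $\tE_{\bc}$, this is Lemma \ref{basic} 1). The kernel $N$ of
$\tE_{\bc}\to E_{\bc}$ is induced, hence generated by $eN$. Since $L_{\bc}$ is the only
simple $A$-module not killed by $e$, the head of $N$ consists of shifts of
$L_{\bc}$. These shifts are positive, by (\ref{hilb}) and $[E_{\bc}:L_{\bc}]=1$. So $N$
is a sum of images of maps $P_{\bc}\to\tE_{\bc}$ of positive degree. Conversely, every
such map lands in $N$, again because $[E_{\bc}:L_{\bc}]=1$.
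\end{proof}

This completes the proofs of Theorems \ref{B} and \ref{C}. We turn to Theorem
\ref{A}.

\begin{proposition}\label{poly}
The algebra $\mathrm{end}(Q_{\bc})$ is a polynomial ring on finitely many
generators of positive degree.
\end{proposition}

\begin{proof}
By taking tensor products, we may assume that $\bc=n\one_k$. Then $e=1$, $C=A$ and
$Q_{\bc}=\tE_{\bc}$. By Theorem \ref{orth} 2) and (\ref{hilb}),
$$\gdim\mathrm{end}(Q_{\bc})=\prod_{s=1}^n\frac1{1-t^{2s}}.$$
The power sum $p_s=\sum_a\kappa_a^s$ is central of degree $2s$. The center of $C$
embeds in $\mathrm{end}(Q_{\bc})$, since $C$ is a direct sum of shifts of $Q_{\bc}$. So
it suffices to show that $p_1,\ldots,p_n$ are algebraically independent in $C$.

Let $L=L_{\one_k}$, and let $h$ be the height of $\gamma_k$. The $\kappa_a$ act
nilpotently on $L$, which is graded and finite-dimensional. For $z\in\mathbb C$, let
$L^z$ be the ungraded module obtained by twisting $L$ with the translation by $z$.
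Consider
$$Y=L^{z_1}\star\cdots\star L^{z_n}\qquad(z_1,\ldots,z_n\in\mathbb C).$$
By (\ref{ind}), the dimensions of the spaces $e(\bm)Y$ do not depend on the $z_j$.
When all $z_j=0$, the character of $Y$ is a multiple of $X_k^n$, so $Y$ is a
$C$-module by Lemma \ref{perp}. As $C$ is defined by killing idempotents $e(\bm)$, it
follows that $Y$ is a $C$-module for all $z_j$.

The $\kappa_a$ have a common eigenvector in
$1\otimes(L^{z_1}\boxtimes\cdots\boxtimes L^{z_n})\subset Y$, and $p_s$ acts on it by
$h(z_1^s+\cdots+z_n^s)$. These $n$ polynomials in the $z_j$ are algebraically
independent. Hence so are $p_1,\ldots,p_n$.
\end{proof}

\begin{theorem}[Kashiwara's problem]\label{gldim}
The global dimension of $R_\beta$ is finite.
\end{theorem}

\begin{proof}
By Lemma \ref{basic} 1) and 4) and upward induction on $\bc$, every $\tE_{\bc}$ has
finite projective dimension.

The algebra $C_{\bc}$ is graded Morita equivalent to the polynomial ring
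$\mathrm{end}(Q_{\bc})$. The Koszul complex thus gives a finite resolution of
$V_{\bc}$ by direct sums of shifts of $Q_{\bc}$. Inducing it, we see that $E_{\bc}$ has
finite projective dimension.

The kernel of $E_{\bc}\to L_{\bc}$ has finite length, and its composition factors are
shifts of the $L_{\bd}$ with $\bd>\bc$. By downward induction on $\bc$, every
$L_{\bc}$ has finite projective dimension. Let $r$ be the largest of these
dimensions. For any module $M$ and $i>r$, (\ref{dual}) gives
$\ext^i(M,L_{\bc})\cong\ext^i(L_{\bc},M^*)=0$ for all $\bc$. So the minimal projective
resolution of $M$ has length at most $r$.
\end{proof}

\end{document}
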